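\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\operatorname{index}}

\title{The Cayley transform and the cobordism invariance\\
of the index on manifolds with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Moroianu states that the indices of the operators induced on the
hyperfaces of a compact manifold with corners by a symmetric elliptic cusp
differential operator, of Dirac type near the boundary, add up to zero. We
deduce it from the interior elliptic estimate, the Rellich lemma and the
stability of the Fredholm index. The same method proves the extension to cusp
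pseudodifferential operators which Moroianu conjectured.
\end{abstract}

\section{Introduction}

Cobordism invariance was the analytic core of the first proof of the
Atiyah--Singer index theorem \cite{as,palais}, where it was obtained from the
theory of boundary value problems. Direct proofs on closed manifolds were later
found by Higson \cite{higson}, Lesch \cite{lesch}, Nicolaescu \cite{nicol} and
Braverman \cite{braver}, among others. Moroianu \cite[Theorem 4]{mor} showed
that the result persists when the cobordism has corners. The hyperfaces then
carry complete metrics, in general non-compact, and the assertion concerns the
sum of their indices. Here is the statement; its terms are recalled in
Section~\ref{rev}.

\begin{thm}\label{main}
Let $X$ be a compact manifold with corners, endowed with a product cusp metric,
and $\cE\to X$ a hermitian bundle whose metric is of product type near the
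boundary. Let $A$ be a symmetric elliptic cusp differential operator of order
$1$ on $\cE$. Suppose that over every hyperface $H$ there is a splitting
$\cE|_H=\cE_H^+\oplus\cE_H^-$ in which
\begin{equation}\label{dirac}
I_H(A)(\xi)=\begin{bmatrix}\xi&D_H^*\\ D_H&-\xi\end{bmatrix},
\end{equation}
where $D_H:H^1_c(H,\cE_H^+)\to L^2_c(H,\cE_H^-)$ is a fully elliptic cusp
differential operator of order $1$. Then
\[\sum_H\ind(D_H)=0.\]
\end{thm}

The only earlier proof that we know in this generality is the original one. It
takes place in the cusp pseudodifferential calculus on manifolds with corners.
It uses complex powers, the meromorphic continuation of their traces in several
variables and a formula for the residues, and it ends with a cancellation of
eta-type terms at the corners of codimension $2$. As noted in \cite{mor}, for
suitable Dirac operators one can appeal instead to an index formula on each
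hyperface.

Our proof needs none of these tools. For $\eps>0$ the Cayley transform
$(A-i\eps)(A+i\eps)^{-1}$ is unitary, so its index is zero. When $\eps$ is
small it differs, by a compact operator and an operator of norm less than $1$,
from a direct sum of Toeplitz operators, one for each hyperface. The summand
belonging to $H$ involves only the kernels of $D_H$ and $D_H^*$, and an
ordinary differential equation shows that its index is $-\ind(D_H)$. The
operators induced on the corners play no part.

The idea of proving cobordism invariance through the Cayley transform is due to
Higson \cite{higson}, building on Roe's partitioned manifold index theorem
\cite{roe}. So is the reduction, on a cylinder, to the kernel of the tangential
operator. When $X$ has no corners, our argument is a variant of Higson's. His
argument uses the compactness of the partitioning hypersurface, whereas here
the cross-sections of the ends are non-compact and meet each other. We deal
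with this by admitting errors which are small in norm but not compact, and by
cutting the overlapping ends into disjoint measurable pieces. The resulting sum
of Toeplitz indices is a concrete counterpart of one of the connecting maps
computed by Melrose and Nistor \cite{mn} in the $K$-theory of the $b$-calculus.
In other directions, Dirac operators on non-compact partitioning hypersurfaces
are treated in \cite{hk}, with indices in the $K$-theory of Roe algebras;
Callias-type operators are treated in \cite{bs}; and Krainer \cite{krainer}
extends Lesch's argument with a view to stratified spaces.

Theorem~\ref{main} is proved in Sections~\ref{cyl} and \ref{corners}, which
assume no familiarity with pseudodifferential operators. These appear only in
Section~\ref{conj}, where we prove the conjecture that closes \cite{mor}.

\section{Review of cusp differential operators}\label{rev}

Each hyperface $H$ of $X$ is embedded, possibly disconnected, and has a
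defining function $x_H$. Put $t_H:=1/x_H$. Near $H$ a product cusp metric reads
\[\frac{dx_H^2}{x_H^4}+g^H=dt_H^2+g^H,\]
with $g^H$ a product cusp metric on $H$. For large $R$ we may therefore
identify the region $\{t_H\ge R\}$ of the interior $X^\circ$, together with its
metric and its hermitian bundle, with the region $\{t\ge R\}$ of the cylinder
\[Z_H:=\R_t\times H^\circ .\]
Multiplication by a bounded function supported in this region will be used to
carry sections from $X^\circ$ to $Z_H$ and back.

In coordinates $(x_1,\dots,x_l,y)$ near a corner, with $t_j=1/x_j$, a cusp
differential operator of order $1$ has the form
\[L=\sum_j a_j\partial_{t_j}+\sum_m b_m\partial_{y_m}+b_0,
\qquad \partial_{t_j}=-x_j^2\partial_{x_j},\]
with coefficients smooth in $(x,y)$ up to the boundary. It is \emph{elliptic}
if $\sum a_j\tau_j+\sum b_m\zeta_m$ is invertible for all real
$(\tau,\zeta)\ne0$, also at boundary points. We write $L^2=L^2_c$ for the
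square-integrable sections, and $H^1=H^1_c$ for those whose first derivatives
in $(t,y)$ are square-integrable as well. Smooth sections with compact support
in $X^\circ$ are dense in $H^1$. The following fact is standard.

\begin{lem}\label{sa}
A symmetric elliptic cusp differential operator $L$ of order $1$ is
self-adjoint with domain $H^1$, and $(L\pm i\eps)^{-1}:L^2\to H^1$ is bounded
for every $\eps>0$.
\end{lem}

\begin{proof}
In the coordinates $(t,y)$, the operator $L$ is uniformly elliptic and its
coefficients are bounded with all their derivatives. The interior regularity
estimate thus holds with one constant on all balls of a fixed small radius. Sum
it over a cover of bounded multiplicity: if $u,Lu\in L^2$, then $u\in H^1$ and
$\|u\|_{H^1}\le C(\|Lu\|+\|u\|)$. Hence the domain of the adjoint is contained
in $H^1$, on which $L$ is symmetric by density. The estimate also gives the
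last assertion.
\end{proof}

\subsection{The indicial family}
The family $I_H(A)(\xi)=(e^{i\xi t_H}Ae^{-i\xi t_H})|_H$ is obtained by setting
$x_H=0$ in the coefficients of $A$ and replacing $i\partial_{t_H}$ by $\xi$.
Thus \eqref{dirac} says that freezing the coefficients of $A$ at $H$ produces
the operator
\[A_H:=i\gamma\partial_t+\cD_H\quad\text{on }Z_H,\qquad
\gamma:=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\quad
\cD_H:=\begin{bmatrix}0&D_H^*\\D_H&0\end{bmatrix}.\]
The symmetry of $A$ forces $\gamma^*=\gamma$, so the splitting is orthogonal.
The coefficients of $A-A_H$ are $O(x_H)$, whence for large $R$
\begin{equation}\label{freeze}
\|(A-A_H)v\|\le \frac CR\,\|v\|_{H^1}
\qquad\text{if $v\in H^1$ is supported in $\{t_H\ge R\}$.}
\end{equation}
Lemma~\ref{sa} applies to $A$, to $\cD_H$, and to $A_H$, which is an elliptic
cusp operator on $[-\infty,\infty]\times H$.

\subsection{Full ellipticity}
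An elliptic cusp operator is \emph{fully elliptic} if its indicial families are
invertible for all real values of the parameter. This is equivalent to being
Fredholm \cite[Theorem 3.3]{lm}, which is what gives a meaning to $\ind(D_H)$.
We use the hypothesis only in this form. The self-adjoint operator $\cD_H$ is
then Fredholm, with kernel
\[K_H=K_H^+\oplus K_H^-:=\ker D_H\oplus\ker D_H^*,
\qquad \ind(D_H)=\dim K_H^+-\dim K_H^- .\]
Let $P_H$ be the orthogonal projection onto $K_H$. Since $\cD_H$ has closed
range, there is $c>0$ with
\begin{equation}\label{gap}
\|\cD_Hw\|\ge c\,\|(1-P_H)w\|\qquad\text{for all }w\in H^1(H).
\end{equation}

\subsection{Example}
Suppose that $X$ has no corners, and that a symmetric elliptic operator of
order $1$ on $X$ equals $-i\gamma\partial_s+\cD_H$ on a collar
$[0,1)_s\times H$ of $H=\partial X$. Attach the cylinder $\{s\le0\}$ and put
$t=-s$. The extended operator satisfies the hypotheses of Theorem~\ref{main},
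which therefore contains the classical statement \cite[Theorem 1]{mor}.

\section{The Cayley transform on a cylinder}\label{cyl}

For $\eps>0$ and a self-adjoint operator $L$, set
\[F(L):=-2i\eps(L+i\eps)^{-1}.\]
Then $1+F(L)=(L-i\eps)(L+i\eps)^{-1}$ is unitary.

Let $P_H$ act on $L^2(Z_H)$ slice by slice. On its range $L^2(\R,K_H)$ we have
$A_H=i\gamma\partial_t$, so
\[G_H:=F(A_H)P_H=-2\eps(\eps+\gamma\partial_t)^{-1}P_H .\]
The rest of $F(A_H)$ is small. Indeed, $\gamma$ anticommutes with $\cD_H$, so
for $v\in H^1(Z_H)$ we get from \eqref{gap}
\[\|(A_H-i\eps)v\|^2=\|\partial_tv\|^2+\|\cD_Hv\|^2+\eps^2\|v\|^2
\ge c^2\|(1-P_H)v\|^2 .\]
Thus $\|(1-P_H)(A_H-i\eps)^{-1}\|\le1/c$, and by taking adjoints
\begin{equation}\label{small}
\|F(A_H)-G_H\|\le 2\eps/c .
\end{equation}

Call a bounded measurable function $p:Z_H\to\R$ a \emph{step} if for each
$y\in H^\circ$
\[\lim_{t\to-\infty}p(t,y)=0,\qquad \lim_{t\to+\infty}p(t,y)=1 .\]
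No uniformity in $y$ is required. This freedom will take care of the corners.

\begin{lem}\label{toep}
If $p$ and $q$ are steps, then $(q-p)G_H$ and $G_H(q-p)$ are compact. Moreover,
$1+pG_Hp$ is Fredholm on $L^2(Z_H)$, of index $-\ind(D_H)$.
\end{lem}

\begin{proof}
Choose an orthonormal basis $\{e_j\}$ of $K_H$ adapted to the splitting. For
$e_j\in K_H^\pm$ we have $G_H(f\otimes e_j)=(g_\pm f)\otimes e_j$, where
\[g_+f(t)=-2\eps\int_{-\infty}^te^{-\eps(t-s)}f(s)\,ds,\qquad g_-=g_+^* .\]
It follows that $\one_{\{|t|\le T\}}G_H$ is Hilbert--Schmidt for every $T$.
Put $a:=q-p$. Since $G_H=P_HG_H$,
\[\|\one_{\{|t|>T\}}\,aG_H\|^2\le\|G_H\|^2\,
\sup_{|t|>T}\sum_j\|a(t,\cdot)e_j\|^2_{L^2(H)} ,\]
and the right-hand side tends to $0$ as $T\to\infty$ by dominated convergence.
So $aG_H$ is compact. The same argument applies to $aG_H^*$, so $G_Ha$ is
compact too.

For the last assertion we may therefore assume that $p=\one_{\{t>0\}}$. Then
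$1+pG_Hp$ is the identity on the orthogonal complement of $L^2(\R_+,K_H)$. On
$L^2(\R_+,K_H)$ it is the direct sum of $\dim K_H^+$ copies of $S$ and
$\dim K_H^-$ copies of $S^*$, where $S$ acts on $L^2(\R_+)$ by
\[Sf=f-2\eps h,\qquad h(t):=\int_0^te^{-\eps(t-s)}f(s)\,ds .\]
Here $f=h'+\eps h$ and $Sf=h'-\eps h$, and $h$ runs through all functions in
$H^1(\R_+)$ with $h(0)=0$. For such functions
$\|h'\pm\eps h\|^2=\|h'\|^2+\eps^2\|h\|^2$, so $S$ is an isometry. A function
$u\in L^2(\R_+)$ is orthogonal to its range exactly when $u'+\eps u=0$, that
is, when $u$ is a multiple of $e^{-\eps t}$. Hence $\ind(S)=-1$ and
$\ind(S^*)=1$.
\end{proof}

\section{Cobordism invariance in the presence of corners}\label{corners}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{small} we can fix $\eps>0$ so that $\sum_H\|F(A_H)-G_H\|<1/2$.

Choose a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to
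$1$ on $[2,\infty)$, and put $\chi_H:=\chi(t_H/R)$ for large $R$. We have
$A\chi_H-\chi_HA_H=(A-A_H)\chi_H+i\gamma R^{-1}\chi'(t_H/R)$, so by
\eqref{freeze}
\begin{equation}\label{inter}
\|A\chi_H-\chi_HA_H\|_{H^1(Z_H)\to L^2(X)}=O(1/R).
\end{equation}
By Lemma~\ref{sa}, the operator
\[F(A)\chi_H-\chi_HF(A_H)
=2i\eps\,(A+i\eps)^{-1}(A\chi_H-\chi_HA_H)(A_H+i\eps)^{-1}\]
has therefore norm $O(1/R)$ from $L^2(Z_H)$ to $L^2(X)$. We fix $R$ so large
that
\begin{equation}\label{less}
\sum_H\|F(A)\chi_H-\chi_HG_H\|<1 .
\end{equation}

Next we cut $X^\circ$ into disjoint pieces. Let $\Omega_0$ be the relatively
compact set on which $t_H<2R$ for all $H$. Assign every other point to the
hyperface $H$ for which $t_H$ is largest, breaking ties by a fixed ordering,
and let $\Omega_H$ be the set of points assigned to $H$. The characteristic
functions $p_0$ and $p_H$ of these sets satisfy
\[p_0+\sum_Hp_H=1,\qquad \chi_Hp_H=p_H .\]
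Viewed on $Z_H$, both $\chi_H$ and $p_H$ are steps. For $p_H$ the reason is
that, as $t_H\to\infty$ with $y\in H^\circ$ fixed, the point $(t_H,y)$
converges in $X$ to $y$, which lies on no other hyperface; so $t_{H'}$ stays
bounded for $H'\ne H$.

Now write
\[1+F(A)=\underbrace{1+\sum_Hp_HG_Hp_H}_{W}
+\underbrace{F(A)p_0+\sum_H(\chi_H-p_H)G_Hp_H}_{Q}
+\underbrace{\sum_H\bigl(F(A)\chi_H-\chi_HG_H\bigr)p_H}_{E}.\]
The left-hand side is unitary and $\|E\|<1$ by \eqref{less}, so $W+Q$ is
invertible. The operator $F(A)p_0$ is compact, since its adjoint
$2i\eps\,p_0(A-i\eps)^{-1}$ is compact by the Rellich lemma. The other terms of
$Q$ are compact by Lemma~\ref{toep}. Hence $W$ is Fredholm of index $0$.

On the other hand, $W$ is block diagonal in the decomposition
$L^2(X)=L^2(\Omega_0)\oplus\bigoplus_HL^2(\Omega_H)$. The first block is the
identity. The block on $L^2(\Omega_H)$, extended by the identity on
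$L^2(Z_H\setminus\Omega_H)$, is the operator $1+p_HG_Hp_H$ of
Lemma~\ref{toep}. Therefore
\[0=\ind(W)=-\sum_H\ind(D_H).\qedhere\]
\end{proof}

\section{The pseudodifferential conjecture}\label{conj}

It is conjectured in \cite[Section 5]{mor} that Theorem~\ref{main} holds for
cusp pseudodifferential operators of order $1$ satisfying \eqref{dirac}. We
prove this, and we also allow $D_H$ to depend on $\xi$, as is done for
manifolds with boundary in \cite[Theorem 2]{mor2}.

\begin{thm}\label{psi}
Let $X$ and $\cE$ be as in Theorem~\ref{main}, and let $A\in\Psi^1_c(X,\cE)$ be
symmetric and elliptic. Suppose that for every hyperface $H$
\[I_H(A)(\xi)=\begin{bmatrix}\xi&D_H(\xi)^*\\ D_H(\xi)&-\xi\end{bmatrix},\]
with $D_H:=D_H(0)$ fully elliptic. Then $\sum_H\ind(D_H)=0$.
\end{thm}

We use the following basic properties of the cusp calculus; see \cite{lm}, and
\cite{mel} for suspended operators.
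\begin{enumerate}
\item[(a)] Cusp and suspended cusp operators of order $m$ are bounded from
$H^s_c$ to $H^{s-m}_c$. Elliptic ones have parametrices of order $-m$, modulo
operators of order $-\infty$.
\item[(b)] $I_H(A)$ is the Fourier transform in $t$ of a translation-invariant
(suspended) operator $A_H$ on $Z_H$, which is symmetric and elliptic when $A$
is. Each derivative in $\xi$ lowers the order by $1$. In particular, the first
two derivatives of $I_H(A)(\xi)$ are bounded on $L^2(H)$, uniformly in $\xi$.
\item[(c)] If $\eta(x_H)$ is a cut-off function supported in the collar of $H$
and equal to $1$ near $H$, then $\eta A_H\eta$ is a cusp operator with the same
indicial family at $H$ as $A$. Consequently $A-\eta A_H\eta=Bx_H$ for some
$B\in\Psi_c^1(X,\cE)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{psi}]
Fix $H$, write $I(\xi):=I_H(A)(\xi)=\xi\gamma+\cD(\xi)$, and let $P$ be the
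orthogonal projection onto $K_H=\ker\cD(0)$. By (a), Lemma~\ref{sa} holds for
$A$, $A_H$ and $I(\xi)$. The proof in Section~\ref{corners} then applies
unchanged, once we have established \eqref{inter} and found an operator $G_H$
which satisfies Lemma~\ref{toep} and $\|F(A_H)-G_H\|=O(\eps)$.

We begin with \eqref{inter}. By (c), for large $R$,
\[A\chi_H-\chi_HA_H=Bx_H\chi_H+\eta[A_H,\chi_H].\]
Multiplication by $x_H\chi_H$ has norm $O(1/R)$ on $H^1$. After Fourier
transform, the commutator has the operator-valued kernel
\[\mathrm{const}\cdot\frac{I(\xi)-I(\xi')}{\xi-\xi'}\;
\widehat{\chi'}\bigl(R(\xi-\xi')\bigr).\]
The quotient is bounded by (b), so by Young's inequality the commutator has
norm $O(1/R)$ on $L^2$. This proves \eqref{inter}.

To define $G_H$, let $\Gamma:=PI'(0)P$ on $K_H$; this is the crossing form
familiar from the theory of spectral flow \cite{rs}. We have $\Gamma=\gamma+N$
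with $N$ self-adjoint and anticommuting with $\gamma$. Since
$(\gamma+sN)^2=1+s^2N^2\ge1$ for $0\le s\le1$, we see that $\Gamma^2\ge1$ and
that $\Gamma$ has the same signature as $\gamma|_{K_H}$, namely $\ind(D_H)$.
Set
\[G_H:=-2\eps(\eps+\Gamma\partial_t)^{-1}P .\]
On an eigenvector of $\Gamma$ with eigenvalue $\lambda$, this acts as $g_\pm$,
where $\pm$ is the sign of $\lambda$ and $\eps$ is replaced by
$\eps/|\lambda|$. So Lemma~\ref{toep} holds for $G_H$, with the same proof.

It remains to compare $F(A_H)$ with $G_H$. These are the Fourier multipliers
$-2i\eps r$ and $-2i\eps r_0$, where
\[r:=(I(\xi)+i\eps)^{-1},\qquad r_0:=(\xi\Gamma+i\eps)^{-1}P .\]
We must show that $r-r_0$ is bounded uniformly in $\xi\neq0$ and $\eps>0$. From
$\Gamma^2\ge1$ and
\[\|(I(\xi)\pm i\eps)w\|^2=(\xi^2+\eps^2)\|w\|^2+\|\cD(\xi)w\|^2\]
we get $\|r_0\|,\|r\|\le1/|\xi|$. The same identity, with \eqref{gap} and (b),
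gives
\[c\|(1-P)w\|\le\|\cD(0)w\|\le\|\cD(\xi)w\|+C|\xi|\,\|w\|
\le(1+C)\|(I(\xi)-i\eps)w\|,\]
so $r(1-P)$ is uniformly bounded, by taking adjoints. Since $I(0)P=0$, Taylor's
formula and (b) yield
\[(I(\xi)+i\eps)\,r_0=P+(1-P)I'(0)\,\xi r_0+O(\xi^2)\,r_0 .\]
Multiplying on the left by $r$, we obtain
\[r_0-r=r(1-P)\bigl(I'(0)\,\xi r_0-1\bigr)+r\,O(\xi^2)\,r_0 ,\]
and both terms on the right are uniformly bounded.
\end{proof}

\end{document}
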